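\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\numberwithin{equation}{section}

\begin{document}
\title[Null-controllability with one scalar control]{Almost sure null-controllability with one scalar control:\\ fractals, networks and higher order operators}
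\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self-adjoint parabolic equation can be null-controllable with one scalar control only if its eigenvalues satisfy the M\"untz condition $\sum 1/\lambda_k<\infty$. We prove a generic converse. Suppose that the form domain embeds in a H\"older space and that a chain condition holds. Then, for any nonzero actuator and almost every Gaussian potential, the equation is null-controllable in every positive time, with the optimal exponent in the cost. The theorem applies to all compact connected metric graphs, the Sierpi\'nski gasket and all planar Sierpi\'nski carpets. It also applies to elliptic operators of order $2p>d$ with bounded measurable coefficients on Lipschitz domains of $\R^d$, where the potential may be taken $C^\infty$. The thresholds $2p>d$ and, for carpets, spectral dimension less than two are sharp. On the Brownian continuum random tree no potential is needed: almost surely its heat equation is null-controllable from the root. The proofs use no unique continuation property in the space variable.
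\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article asks which parabolic equations can be steered to zero by a single function of time. Since Fattorini and Russell \cite{FR}, the answer has been expressed through three properties of the spectrum. The reciprocals of the eigenvalues must be summable, the eigenvalues must not cluster too tightly, and the actuator must not be too small on any eigenfunction. The first property is easy to test. The other two are hard to verify unless the spectrum is known explicitly or asymptotically. We show that, in a wide class of problems with the first property, the other two hold for almost every potential.

\subsection{Main results}

Let $X$ be a compact metric space with a Borel probability measure $m$. Let $\F$ be an infinite-dimensional real Hilbert space of continuous functions on $X$, dense in $L^2(m)$, with inner product $\E$. Let $L$ be the positive self-adjoint operator on $L^2(m)$ associated with $\E$. For a real $V\in L^\infty(m)$ and $b\in\F^*$, consider
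\begin{equation}\label{heat}
\partial_tu+(L+V)u=h(t)\,b,\qquad u|_{t=0}=u_0\in L^2(m).
\end{equation}
The main example is a point actuator $b=\delta_{x}$. Equation \eqref{heat} is \emph{null-controllable in time $T$} if for every $u_0$ some $h\in L^2(0,T)$ gives $u(T)=0$. The \emph{cost} $\mathcal K(T)$ is the least constant for which one can always take $\|h\|_{L^2}\le \mathcal K(T)\|u_0\|_{L^2}$. It is infinite when null-controllability fails.

\begin{assumption}\label{A1}
There are $\alpha\in(0,1]$ and $D,c,C>0$ such that
\[
\|u\|_{C^\alpha(X)}\le C\|u\|_\F\quad(u\in\F),\qquad m(B(x,r))\ge cr^D\quad(x\in X,\ 0<r\le1).
\]
\end{assumption}

By Lemma~\ref{count} below, this implies that the eigenvalue counting function of $L$ satisfies
\begin{equation}\label{weyl}
N(\lambda)\le C\lambda^\theta\quad(\lambda\ge1)\qquad\text{for some }\theta\in(0,1).
\end{equation}
We fix any such $\theta$. The second assumption prevents the problem from splitting into independent parts. An \emph{$\varepsilon$-chain of length $\ell$} is a sequence $y_0,\dots,y_\ell\in X$ with $\|\delta_{y_i}-\delta_{y_{i-1}}\|\le\varepsilon\|\delta_{y_i}\|$ for $1\le i\le\ell$, where the norms are taken in $\F^*$.

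\begin{assumption}\label{A2}
For every $\varepsilon>0$, any two points $x,y$ with $\delta_x,\delta_y\ne0$ in $\F^*$ are joined by an $\varepsilon$-chain of length at most $C_\varepsilon\log(2+\|\delta_x\|^{-1}+\|\delta_y\|^{-1})$.
\end{assumption}

\begin{remark}\label{connected}
If $X$ is connected and $1\in\F$, then \ref{A2} follows from \ref{A1}. Indeed, $x\mapsto\delta_x$ is then uniformly continuous and bounded away from zero, so chains of bounded length can be taken in a fixed finite net. The logarithm makes room for Dirichlet boundary conditions.
\end{remark}

Let $V_0\in L^\infty(m)$ be real. Let $v_j$ be real continuous functions with $\sum_j\|v_j\|_\infty<\infty$, and write $v(a)=\sum_ja_jv_j$. Our random potential is
\begin{equation}\label{potential}
V=V_0+v(\xi),\qquad \xi_1,\xi_2,\dots\ \text{independent standard Gaussian variables}.
\end{equation}

\begin{assumption}\label{A3}
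There is $C$ such that, for every integer $n\ge2$ and every real $f$ with $\|f\|_\infty+\operatorname{Lip}f\le1$, some real $a\in\ell^2$ satisfies $\|f-v(a)\|_{L^1(m)}\le2^{-n}$ and $\|a\|_{\ell^2}\le n^{Cn}$.
\end{assumption}

\begin{remark}
Such families exist on every $X$ as in \ref{A1}. For each $n$, take a partition of unity by normalized tent functions at scale $2^{-n}$ and multiply it by $n^{-n}$. Then $v(\xi)$ is Lipschitz. If $X\subset\R^d$, one may instead take the real trigonometric system of a large cube and give the frequency $k$ the weight $r^{-\log\log r}$, where $r=|k|+3$. Fej\'er means then give \ref{A3}, and $v(\xi)$ is $C^\infty$. The whole family may be multiplied by an arbitrarily small positive constant.
\end{remark}

Our first result is the following.

\begin{theorem}\label{main}
Assume \ref{A1}--\ref{A3}, and let $b\in\F^*\setminus\{0\}$. For almost every potential \eqref{potential}, Equation~\eqref{heat} is null-controllable in every time $T>0$. Moreover, for every $\kappa>\theta/(1-\theta)$ there is $C=C(V,b,\kappa)$ such that
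\begin{equation}\label{cost}
\mathcal K(T)\le C\exp(CT^{-\kappa}),\qquad 0<T\le1.
\end{equation}
\end{theorem}

The classical obstructions show that the range of $\theta$ and the exponent of the cost cannot be improved. We recall their proof in Appendix~\ref{app-sharp}.

\begin{proposition}\label{sharp}
Let $L$ be any positive self-adjoint operator on $L^2(m)$ with compact resolvent, eigenvalues $\mu_j$ and form domain $\F$. Let $V$ be real and bounded, and let $b\in\F^*$.
\begin{enumerate}
\item If $\sum_j1/\mu_j=\infty$, then \eqref{heat} is not null-controllable in any time.
\item If $N(\lambda)\ge c\lambda^\theta$ for large $\lambda$, with $0<\theta<1$, then $\mathcal K(T)\ge\exp(c'T^{-\theta/(1-\theta)})$ for small $T$.
\end{enumerate}
\end{proposition}

We apply these results to three families. In each of them $N(\lambda)\asymp\lambda^\theta$ for large $\lambda$.
\begin{enumerate}
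\item[(a)] The Kirchhoff Laplacian on a compact connected metric graph, with any number of cycles and any edge lengths. Here $\theta=1/2$.
\item[(b)] The standard Laplacian on the Sierpi\'nski gasket \cite{Ki} or on a generalized Sierpi\'nski carpet \cite{BB}, with reflecting boundary conditions. Here $2\theta$ is the spectral dimension. One has $\theta<1$ for the gasket and for all planar carpets.
\item[(c)] The operator associated with $\sum_{|\sigma|,|\tau|\le p}\int_\Omega a_{\sigma\tau}\,\partial^\sigma u\,\partial^\tau w$ on $H^p(\Omega)$ or $H_0^p(\Omega)$. We assume that $\Omega\subset\R^d$ is a bounded connected Lipschitz domain, that $a_{\sigma\tau}=a_{\tau\sigma}\in L^\infty(\Omega;\R)$, and that G\aa rding's inequality holds. Here $\theta=d/(2p)$.
\end{enumerate}

\begin{corollary}\label{examples}
In each of the cases \textup{(a)}, \textup{(b)} and \textup{(c)} the following alternative holds.
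\begin{enumerate}
\item If $\theta\ge1$, no bounded $V$ and no $b\in\F^*$ make \eqref{heat} null-controllable.
\item If $\theta<1$ and \ref{A3} holds, then for every $b\ne0$ and almost every $V$, Equation~\eqref{heat} is null-controllable in every positive time, and
\[
\lim_{T\to0}\frac{\log\log\mathcal K(T)}{\log(1/T)}=\frac{\theta}{1-\theta}.
\]
\end{enumerate}
\end{corollary}

For example, take $\partial_t+\Delta^2+V$ with clamped boundary conditions on a bounded connected Lipschitz domain in $\R^2$ or $\R^3$. For almost every smooth $V$ as above, it is null-controllable from any prescribed interior point.

When the space itself is random, the potential may be unnecessary. Let $(\T,m,o)$ be Aldous' Brownian continuum random tree, with mass measure $m$ and root $o$. Its Laplacian $L$ is associated with the form $\int_\T|u'|^2$, where the integral is taken with respect to length (see \cite{CH}).

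\begin{theorem}\label{main-tree}
Almost surely, the equation $\partial_tu+Lu=h(t)\delta_o$ on $\T$ is null-controllable in every positive time, and $\log\log\mathcal K(T)/\log(1/T)\to2$ as $T\to0$.
\end{theorem}

Both theorems give results for distributed controls.

\begin{corollary}\label{sets}
In the settings of Theorems~\ref{main} and~\ref{main-tree}, almost surely the following holds for every $T>0$ and every $E$ with $m(E)>0$. The equation with right-hand side $\mathbf 1_Eh(t,x)$, where $h\in L^2((0,T)\times E)$, is null-controllable in time $T$.
\end{corollary}

\begin{remark}
Exceptional potentials exist. On the gasket with $V=0$ there are localized eigenfunctions \cite{FS}, so even Corollary~\ref{sets} fails for that potential. On a planar carpet with $V=0$, symmetry produces multiple eigenvalues, and this rules out scalar controls. We do not decide whether the carpet with $V=0$ is null-controllable from every open set.
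\end{remark}

\subsection{Spectral estimates}

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $L+V$, with real orthonormal eigenfunctions $\phi_k$. Theorem~\ref{main} comes from a quantitative form of generic simplicity and generic non-vanishing.

\begin{theorem}\label{spectral}
Under the hypotheses of Theorem~\ref{main}, almost surely all eigenvalues are simple and $b(\phi_k)\ne0$ for all $k$. Moreover, there is $C=C(V,b)$ such that, for all large $k$,
\[
\min_{j\ne k}|\lambda_j-\lambda_k|\ge\exp(-C\log^2\lambda_k),\qquad
|b(\phi_k)|\ge\exp(-C\lambda_k^\theta\log^4\lambda_k).
\]
\end{theorem}

On the tree, where $\lambda_1=0$, we estimate the two quantities together.

\begin{theorem}\label{spectral-tree}
Almost surely, all eigenvalues of the Laplacian of $\T$ are simple and $\phi_k(o)\neq0$ for all $k$. Moreover, there is $C=C(\T)$ such that, for all large $k$,
\[
|\phi_k(o)|\prod_{j\ge2,\ j\ne k}\Bigl|1-\frac{\lambda_k}{\lambda_j}\Bigr|\ge\exp(-C\lambda_k^{2/3}\log\lambda_k).
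\]
\end{theorem}

We pass from these estimates to controllability with the following form of the moment method of \cite{FR}. Its proof is recalled in Appendix~\ref{app-moment}.

\begin{proposition}\label{moment}
Let $0<\beta<1$. Suppose that the $\lambda_k$ are positive and simple, that their counting function is $O(\lambda^\beta)$, and that
\begin{equation}\label{FRcondition}
|b(\phi_k)|\prod_{j\ne k}\Bigl|1-\frac{\lambda_k}{\lambda_j}\Bigr|\ge c\exp(-C\lambda_k^\beta)\qquad\text{for all }k.
\end{equation}
Then \eqref{heat} is null-controllable in every positive time, and \eqref{cost} holds with $\kappa=\beta/(1-\beta)$.
\end{proposition}

\subsection{Previous results}

Fattorini and Russell \cite{FR} treated Sturm--Liouville operators on an interval. Dolecki \cite{Do} showed that a point actuator may need a positive or infinite minimal time, depending on the arithmetic nature of its position. Ammar-Khodja, Benabdallah, Gonz\'alez-Burgos and de Teresa \cite{ABGT} expressed the minimal time of an abstract system through the quantity in \eqref{FRcondition}. The M\"untz obstruction was used for fractional diffusions by Micu and Zuazua \cite{MZ} and by Miller \cite{Mil}. Exponential lower bounds for the cost go back to G\"uichal \cite{Gu}.

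On networks, D\'ager and Zuazua \cite{DZ} obtained results with one control under non-resonance and arithmetic conditions on the edge lengths. Apraiz and B\'arcena-Petisco \cite{AB} treated networks with cycles, using distributed controls that meet every cycle. For the bi-Laplacian in several dimensions, null-controllability is known on smooth domains with controls distributed on an open set \cite{GK,LR}. We know of no earlier null-controllability theorem on the gasket, on a carpet or on the continuum random tree. Nor do we know of one with a scalar control on a general domain of dimension at least two.

Generic simplicity of eigenvalues is due to Albert \cite{Al} and Uhlenbeck \cite{Uh}. Qualitative statements of this kind lead to approximate controllability, but not to \eqref{FRcondition}. Quantitative eigenvalue separation for lattice models is due to Minami \cite{Min}, and we use the proof of his estimate found by Combes, Germinet and Klein \cite{CGK}. Dietlein and Elgart \cite{DE} obtained level spacing estimates for continuum Schr\"odinger operators. Their work and Bourgain's \cite{Bo} control probabilities by sublevel set bounds for analytic functions of the random parameters, as we do. The use of rank-one perturbations and spectral averaging follows Simon and Wolff \cite{SW}.

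\subsection{Recent results for second order operators}

On an interval, Lissy has determined the optimal constant in the cost of fast boundary controls; see the account and the refinement by Glass \cite{Gl}. Observability from measurable sets with bounded space-time potentials is studied in \cite{Zh,WZ}, and observation from fractal subsets of a sphere in \cite{CHu}. In all these works the underlying space is smooth and the principal part is the Laplacian. They do not cover the situations considered here.

\subsection{Outline of the proof}

The main difficulty is the lower bound for $b(\phi_k)$. Unique continuation can fail in our setting, so smallness cannot be propagated through $X$. We propagate it through the space of potentials.

Choose a point $y$ where $\phi_k$ is large, and add a point interaction $t\delta_y$. This moves the eigenvalue but leaves the equation away from $y$ unchanged. By Cramer's rule, $b(\phi)/\phi(y)$ is a quotient of two determinants. Both are entire functions of the energy, of order at most $\theta$, and neither depends on $t$. The numerator is not small at one energy below the spectrum, after a few more point interactions are placed along a chain. By the three-circle theorem it cannot be too small on a tiny circle around $\lambda_k$. A suitable $t$ moves the eigenvalue to a good point of that circle. This gives Theorem~\ref{propagation}.

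The perturbation obtained in this way is complex and singular. We join it, by a holomorphic family, to very small real perturbations of the form $v(a)$. A Remez inequality shows that most of these are also good. They barely change the law of $V$, so $V$ itself is good with high probability.

On a tree the numerator is explicit: its zeros are the eigenvalues of the branches attached to the arc from $o$ to $y$. Random self-similarity keeps these zeros away from $\lambda_k$.

\subsection{Notation}

We fix $M\ge2$, which will bound the potentials. The letter $\Lambda$ denotes a sufficiently large power of two, and
\[
\gamma=\exp(-\log^2\Lambda).
\]
Thus $\gamma$ is smaller than any fixed negative power of $\Lambda$. Constants $c,C>0$ may change from line to line. They may depend on $M$, $b$ and the data in \ref{A1}--\ref{A3}. Unless stated otherwise, they do not depend on $\Lambda$ or on the individual potential.

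Forms and functionals are extended complex linearly in each variable. A function $f$ is identified with the measure $f\,m$. For a complex measure $W$ we put
\[
\|W\|_*=\sup\Bigl\{\Bigl|\int uw\dd W\Bigr|:\|u\|_\F,\|w\|_\F\le1\Bigr\}\le C|W|(X).
\]
Operators $L+V+W$ are defined as sums of forms.

\section{Reductions}

\subsection{Reduction to the spectral estimates}

\begin{lemma}\label{count}
Assumption~\ref{A1} implies \eqref{weyl} with $\theta=D/(D+2\alpha)$.
\end{lemma}

\begin{proof}
The embedding $\F\subset L^2(m)$ is compact. Let $\mu_j$ be the eigenvalues of $L$. A maximal $r$-separated set has $n\le Cr^{-D}$ points. Functions vanishing on it satisfy $|u(x)|^2\le Cr^{2\alpha}\|u\|_\F^2$ for all $x$. Hence the form $\int u^2\dd m$ has trace at most $Cr^{2\alpha}$ on this subspace of $\F$, whose codimension is at most $n$. By min--max, $\sum_{j>n}\mu_j^{-1}\le Cr^{2\alpha}$. Choosing $r\asymp j^{-1/D}$ so that $n\le j/2$ gives $\mu_j\ge cj^{1+2\alpha/D}$.
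\end{proof}

Let $(\nu_j)$ be positive numbers whose counting function satisfies \eqref{weyl}. If $0<\lambda\le\Lambda$, $0<\varepsilon\le1$ and $|\lambda-\nu_j|\ge\varepsilon$ for all $j$, then
\begin{equation}\label{product}
\prod_j|1-\lambda/\nu_j|\ge\exp\bigl(-C\Lambda^\theta\log(2\Lambda/\varepsilon)\bigr).
\end{equation}
Indeed, each of the $O(\Lambda^\theta)$ factors with $\nu_j\le2\Lambda$ is at least $\varepsilon/(2\Lambda)$. Each other factor is at least $e^{-2\Lambda/\nu_j}$, and $\sum_{\nu_j>2\Lambda}\Lambda/\nu_j\le C\Lambda^\theta$.

Adding a constant to $L+V$ multiplies $u$ and $h$ by an exponential in time. It therefore preserves null-controllability and changes $\mathcal K(T)$ by a bounded factor for $T\le1$. After such a shift, Theorem~\ref{spectral} and \eqref{product} give \eqref{FRcondition} for every $\beta\in(\theta,1)$. Proposition~\ref{moment} then proves Theorem~\ref{main}.

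On $\T$, almost surely $N(\lambda)\sim c\lambda^{2/3}$ \cite{CH}. For $k\ge2$,
\[
\prod_{j\ne k}\Bigl|1-\frac{\lambda_k+1}{\lambda_j+1}\Bigr|
=\lambda_k\prod_{j\ge2,\ j\ne k}\frac{\lambda_j}{\lambda_j+1}\Bigl|1-\frac{\lambda_k}{\lambda_j}\Bigr|,
\qquad\text{and}\qquad \prod_{j\ge2}\frac{\lambda_j}{\lambda_j+1}>0.
\]
So Theorem~\ref{spectral-tree} gives \eqref{FRcondition} for $L+1$ and every $\beta\in(2/3,1)$. Theorem~\ref{main-tree} follows from Propositions~\ref{moment} and~\ref{sharp}.

\subsection{Reduction of the corollaries}

\begin{proof}[Proof of Corollary~\ref{examples}]
Normalize the measure and add a constant to make the form coercive. By Theorem~\ref{main} and Proposition~\ref{sharp}, it suffices to check \ref{A1} and \ref{A2} when $\theta<1$.

In (a) and (c), \ref{A1} is the Sobolev embedding. In (b), the measure is Ahlfors regular of dimension $d_f$, and $\theta=d_f/d_w$, where $d_w$ is the walk dimension. For $d_w>d_f$ the form domain embeds in $C^{(d_w-d_f)/2}$; see \cite{Ki,BB,GHL}.

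Remark~\ref{connected} gives \ref{A2} in every case except $\F=H^p_0(\Omega)$, $X=\overline\Omega$. In that case, let $y\in\Omega$ and $r=\dist(y,\partial\Omega)$. The extension by zero of $u\in\F$ vanishes on an open set that fills a fixed proportion of $B(y,2r)$. The rescaled Poincar\'e and Sobolev inequalities give
\[
\|\delta_y\|\le Cr^{p-d/2},\qquad
\|\delta_y-\delta_{y'}\|\le C(|y-y'|/r)^\alpha\, r^{p-d/2}\quad\text{for }|y-y'|\le r.
\]
Testing on a bump function gives $\|\delta_y\|\ge cr^{p-d/2}$. Thus steps of size $c_\varepsilon r$ are allowed in an $\varepsilon$-chain. In a Lipschitz domain, $C_\varepsilon\log(2+1/r)$ such steps join $y$ to a fixed interior point. This proves \ref{A2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sets}]
Since $\F$ is dense, $\delta_x\ne0$ for $m$-almost every $x$. By Fubini's theorem, almost surely the equation is null-controllable from $m$-almost every point in every time. On $\T$ we use here that the root is distributed as a sample from $m$ \cite{Ald}. Write $H$ for the operator. By duality,
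\[
\|e^{-TH}f\|_{L^2}^2\le C(x,T)\int_0^T|e^{-tH}f(x)|^2\dd t,
\]
where the best constant $C(x,T)$ is measurable and finite almost everywhere. Integrate over a subset of $E$ of positive measure on which it is bounded, and use duality again.
\end{proof}

\subsection{Reduction to point interactions}

By the Cameron--Martin formula and Pinsker's inequality, the laws of $\xi$ and $\xi+a$ are at total variation distance at most $\|a\|_{\ell^2}$. Hence, if $a$ is a random real element of $\ell^2$ independent of $V$, then for every measurable set $\mathcal B$ of potentials,
\begin{equation}\label{shift}
\PP(V\in\mathcal B)\le\PP(V+v(a)\in\mathcal B)+\sup\|a\|_{\ell^2}.
\end{equation}
Note also that $\|v(a)\|_\infty\le C\|a\|_{\ell^2}$. Such shifts can imitate point masses.

\begin{lemma}\label{approx}
For $y\in X$ and $j\ge0$ there is a real $w_{y,j}=v(a_{y,j})$ with
\[
\|w_{y,j}-\delta_y\|_*\le4^{-j},\qquad \|a_{y,j}\|_{\ell^2}\le(j+2)^{C(j+1)}.
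\]
\end{lemma}

\begin{proof}
Let $f$ be the multiple of $(r-\dist(\cdot,y))_+$ with integral one. By \ref{A1}, $\|f-\delta_y\|_*\le Cr^\alpha$ and $\|f\|_\infty+\operatorname{Lip}f\le Cr^{-D-1}$. Take $r=c4^{-j/\alpha}$, and apply \ref{A3} with $n$ a large multiple of $j+1$.
\end{proof}

Fix a maximal $\Lambda^{-1/\alpha}$-separated set $Y_0\subset X$, so that $\#Y_0\le\Lambda^C$. We write $\lambda_k(V+W)$ for the $k$-th eigenvalue of $L+V+W$.

\begin{lemma}\label{net}
Let $\|V\|_\infty\le M+1$, and let $W,W'$ be real measures with $\|W\|_*,\|W'\|_*\le1/2$. Suppose that $\lambda_k(V+W)\le4\Lambda$. Then
\[
|\lambda_k(V+W)-\lambda_k(V+W')|\le C\Lambda\|W-W'\|_*.
\]
Moreover, each normalized eigenfunction $\phi$ for $\lambda_k(V+W)$ satisfies $\|\phi\|_\F\le C\Lambda^{1/2}$ and $\max_{Y_0}|\phi|\ge1/2$.
\end{lemma}

\begin{proof}
The form of $L+V+W+M+1$ is at least $\frac12\E$. This gives the bound on $\|\phi\|_\F$ and, by min--max, the first estimate. Since $m(X)=1$, we have $\|\phi\|_\infty\ge1$. By \ref{A1}, $\phi$ varies by at most $C\Lambda^{-1/2}$ over a distance $\Lambda^{-1/\alpha}$.
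\end{proof}

\section{Propagation of smallness in the potential}\label{sec-prop}

In this section $V$ is deterministic and $\|V\|_\infty\le M$. Let $\lambda\le2\Lambda$ be a simple eigenvalue of $L+V$, at distance at least $\gamma$ from the rest of the spectrum. Let $\phi$ be a real normalized eigenfunction for $\lambda$.

On the circle $|z-\lambda|=\gamma/2$, the resolvent of $L+V$ has norm at most $C\Lambda/\gamma$ from $\F^*$ to $\F$. By a Neumann series, the same is true for $L+V+W$ whenever $W$ is a complex measure with $\|W\|_*\le\gamma^2$. The associated Riesz projection $\Pi_W$ has rank one and is holomorphic in $W$ \cite[Chapter~VII]{Ka}. Let $\lambda_W$ be the eigenvalue inside the circle, and put $\phi_W=\Pi_W\phi$. Then
\[
(L+V+W)\phi_W=\lambda_W\phi_W,\qquad \|\phi_W\|_\F\le C\Lambda.
\]
For $\|W\|_*,\|W'\|_*\le\gamma^2/2$, Cauchy's estimates give
\begin{equation}\label{perturb}
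\|\phi_W-\phi_{W'}\|_\F\le C\Lambda\gamma^{-2}\|W-W'\|_*,\qquad
\Bigl|\lambda_W-\lambda-\int\phi^2\dd W\Bigr|\le C\gamma^{-3}\|W\|_*^2.
\end{equation}

The aim of this section is the following statement. It makes no assumption on $b(\phi)$, which may be zero.

\begin{theorem}\label{propagation}
Assume \ref{A1} and \ref{A2}, and let $b\ne0$. There is a set $Y\subset X$ with $\#Y\le\Lambda^C$, independent of $V$ and $\lambda$, with the following property. For all $V$ and $\lambda$ as above, there is $W=\sum_{y\in Y}c_y\delta_y$, with $c_y\in\C$ and $|c_y|\le\gamma^4$, such that
\[
|b(\phi_W)|\ge\exp(-C\Lambda^\theta\log^2\Lambda).
\]
\end{theorem}

\subsection{Preliminaries}

We use Hadamard's three-circle theorem in the following form. Let $f$ be holomorphic near $\{|s|\le2\}$ and bounded by $1$ on this disc. Then, for $0<\sigma\le1/2$,
\begin{equation}\label{three}
\max_{|s|\le1}|f|\ge e^{-A}\quad\Longrightarrow\quad\max_{|s|=\sigma}|f|\ge\sigma^{3A}.
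\end{equation}
We also need the Remez inequality of Brudnyi and Ganzburg \cite{BG}. If $P$ is a polynomial of degree at most $n$ and $E$ occupies a proportion $\eta>0$ of a cube $Q\subset\R^q$, then
\begin{equation}\label{remez}
\sup_Q|P|\le(4q/\eta)^n\sup_E|P|.
\end{equation}
This extends to complex coefficients by taking the real part of a unimodular multiple of $P$.

\begin{lemma}\label{sublevel}
Let $F$ be holomorphic near the closed polydisc of radius $2$ in $\C^q$ and bounded by $1$ on it. Suppose that $|F|\ge e^{-A}$ somewhere in the closed unit polydisc, where $A\ge1$. Then, for $0<\sigma\le1/2$, the proportion of $[0,\sigma]^q$ on which $|F|\le\sigma^{11A}$ is at most $Cq\sqrt\sigma$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of $F$ of total degree $n=\lceil10A\rceil$. On the closed polydisc of radius $\sigma$ we have $|F-P|\le\sigma^n$. By \eqref{three} on a complex line, $|P(z)|\ge\sigma^{3A}/2$ at some point $z$ of that polydisc.

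Write $z=z_0+x+iy$, where $z_0$ is the centre of $Q=[0,\sigma]^q$ and $x,y$ are real. For real $s,t$ with $|s|,|t|\le1/5$, the point $z_0+sx+ty$ lies in $Q$. Extrapolating the polynomial $P(z_0+sx+ty)$ to $(s,t)=(1,i)$ gives $|P(z)|\le C^n\sup_Q|P|$.

On the set in question, $|P|\le2\sigma^n$. If its proportion is $\eta>0$, then \eqref{remez} gives $\sigma^{3A}\le4(Cq\sigma/\eta)^n$. Since $3A/n\le1/2$, we obtain $\eta\le Cq\sqrt\sigma$.
\end{proof}

Finally, we recall some properties of Fredholm determinants of trace class operators \cite{Si}. The determinant $\det(I+A)$ is holomorphic in $A$, and it vanishes exactly when $I+A$ is not invertible. It satisfies
\begin{equation}\label{det}
|\det(I+A)-1|\le e^{\|A\|_1}-1,\qquad |\det(I+A+B)|\le e^{\|B\|_1}\prod_j(1+s_j(A)),
\end{equation}
where $s_j(A)$ are the singular values of $A$.

\subsection{Proof of Theorem~\ref{propagation}}

Equip $\F$ with the inner product
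\[
\langle u,w\rangle=\E(u,w)+\int(V+M)uw\dd m.
\]
Its norm is equivalent to the original one, uniformly in $V$. Let $g_y$ and $g_b$ represent $\delta_y$ and $b$. Define $K_W$ by $\langle K_Wu,w\rangle=\int uw\dd W$. Thus $K_{\delta_y}=\langle\cdot,g_y\rangle g_y$. The operator $K_m$ is positive, and its $j$-th eigenvalue is at most $1/\mu_j$, where $\mu_j$ are the eigenvalues of $L$.

\medskip\noindent\textbf{Step 1. The set $Y$.}
Choose $\varepsilon\in(0,1/2)$, depending on $M$, so small that along any $\varepsilon$-chain of points with $\delta_{y_i}\ne0$, the unit vectors $e_i=g_{y_i}/\|g_{y_i}\|$ satisfy $\langle e_i,e_{i-1}\rangle\ge7/8$. For each ordered pair $x,y\in Y_0$ with $\|\delta_x\|,\|\delta_y\|\ge1/\Lambda$, fix an $\varepsilon$-chain from $x$ to $y$ of length $1\le\ell\le C\log\Lambda$. Let $Y$ be the union of these chains. Then $\#Y\le\Lambda^C$. Consecutive norms in a chain are comparable, so $\|g_z\|\ge\Lambda^{-C}$ for all $z\in Y$.

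By Lemma~\ref{net}, there is $y\in Y_0$ with $|\phi(y)|\ge1/2$, and then $\|\delta_y\|\ge c\Lambda^{-1/2}$. Next, the identity
\[
L^{-1}b=g_b+L^{-1}\bigl((V+M)g_b\bigr)
\]
shows that $\|g_b\|_\infty\ge c$. Since $\|g_b\|_\F\le C$, there is $x\in Y_0$ with $|g_b(x)|\ge c$ and $\|\delta_x\|\ge c$. Let $x=y_0,\dots,y_\ell=y$ be the chain chosen for this pair.

\medskip\noindent\textbf{Step 2. Transmission along the chain.}
For $\tau\in\C^\ell$ with $|\tau_i|\le1/(8\ell)$, put
\[
W_\tau=\sum_{i=0}^{\ell-1}\tau_i\,\frac{\delta_{y_i}}{\|g_{y_i}\|^2},\qquad
R_\tau=(I+K_{W_\tau})^{-1},\qquad h_i(\tau)=b(R_\tau e_i).
\]
We have $\|K_{W_\tau}\|_1\le1/8$ and $\|R_\tau-I\|\le1/7$. Hence $|\langle R_\tau e_i,e_{i-1}\rangle|\ge1/2$. Moreover,
\[
\frac{\partial h_i}{\partial\tau_{i-1}}=-\langle R_\tau e_i,e_{i-1}\rangle\,h_{i-1},\qquad |h_0(0)|=\frac{|g_b(x)|}{\|g_x\|}\ge c.
\]
Choose $\tau_0,\tau_1,\dots$ in turn, keeping the later coordinates equal to zero. By Cauchy's estimate at $\tau_{i-1}=0$, we can choose $\tau_{i-1}$ so that $|h_i|$ is at least $1/(16\ell)$ times the previous value of $|h_{i-1}|$. At the end we obtain $\tau$ with
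\begin{equation}\label{chain}
|b(R_\tau e_\ell)|\ge c(16\ell)^{-\ell}\ge\exp(-C\log^2\Lambda),\qquad |W_\tau|(X)\le\Lambda^C.
\end{equation}

\medskip\noindent\textbf{Step 3. Cramer's rule.}
Put $e=e_\ell$ and $\omega_0=\langle\cdot,e\rangle$. Let $P$ be the orthogonal projection onto $e^\perp=\{u:u(y)=0\}$. For a trace class operator $K$ and a functional $\omega$, define
\[
\Delta(K,\omega)=\det\bigl(u\mapsto P(I+K)u+\omega(u)e\bigr).
\]
The operator here equals $I+PK+(\omega-\omega_0)(\cdot)\,e$, so the determinant exists. It is affine in $\omega$, because $\omega$ enters through a perturbation with fixed one-dimensional range. It vanishes for $\omega=0$, where the operator is not surjective. Hence it is linear in $\omega$.

Suppose that $u\ne0$ and $P(I+K)u=0$. Then $\Delta(K,\omega)=0$ whenever $\omega(u)=0$. Taking $\omega=\omega_0(u)b-b(u)\omega_0$, we get
\begin{equation}\label{cramer}
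\omega_0(u)\,\Delta(K,b)=b(u)\,\Delta(K,\omega_0).
\end{equation}

Now put $\mu=\lambda+M\in(0,3\Lambda]$ and
\[
K(s)=sK_{W_\tau}-(1-s)\mu K_m,\qquad s\in\C.
\]
For $|s|\le2$, \eqref{det} and \eqref{weyl} give
\begin{equation}\label{upper}
|\Delta(K(s),b)|+|\Delta(K(s),\omega_0)|\le C\prod_j(1+9\Lambda/\mu_j)\le\exp(C\Lambda^\theta).
\end{equation}
At $s=1$, apply \eqref{cramer} to $u=R_\tau e$. We have $|\omega_0(u)|\le8/7$, and \eqref{det} gives $|\Delta(K(1),\omega_0)|=|\det(I+PK_{W_\tau})|\ge1/2$. Thus \eqref{chain} yields $|\Delta(K(1),b)|\ge\exp(-C\log^2\Lambda)$. By \eqref{three} and \eqref{upper}, there is $s$ with
\begin{equation}\label{goods}
|s|=\gamma^6,\qquad |\Delta(K(s),b)|\ge\exp(-C\Lambda^\theta\log^2\Lambda).
\end{equation}

\medskip\noindent\textbf{Step 4. Moving the eigenvalue.}
Let $W=sW_\tau+t\delta_y$, where $t\in\C$ and $|t|\le\gamma^5$. The coefficients of $W$ are at most $\gamma^4$ in modulus. By \eqref{perturb},
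\[
\lambda_W-\lambda+s\mu=t\phi(y)^2+O(\Lambda^C\gamma^6).
\]
Since $\phi(y)^2\ge1/4$, Rouch\'e's theorem gives $t$ with $|t|<\gamma^5$ for which the left-hand side vanishes. Then $\lambda_W+M=(1-s)\mu$, and the eigenvalue equation reads
\[
(I+K(s)+tK_{\delta_y})\phi_W=0.
\]
Since $PK_{\delta_y}=0$, we have $P(I+K(s))\phi_W=0$. By \eqref{perturb}, $|\phi_W(y)|\ge1/4$, so $|\omega_0(\phi_W)|\ge c$. Apply \eqref{cramer} to $u=\phi_W$. With \eqref{upper} and \eqref{goods}, it gives the required lower bound for $|b(\phi_W)|$. \qed

\section{Proof of the spectral estimates}

\subsection{Separation of eigenvalues}

Let $\mathcal B_1$ be the set of potentials with $\|V\|_\infty\le M$ such that $\lambda_{k+1}-\lambda_k\le\gamma$ for some $k$ with $\lambda_k\le2\Lambda$.

\begin{proposition}\label{gap}
Under \ref{A1} and \ref{A3}, we have $\PP(V\in\mathcal B_1)\le2/\Lambda$ for large $\Lambda$.
\end{proposition}

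\begin{proof}
Put $n=\#Y_0$ and $s=\Lambda^Q\gamma$, where $Q$ is a large constant. Let $t_y$, $y\in Y_0$, be independent and uniform on $[0,s]$. Fix $V$ with $\|V\|_\infty\le M+1$. Let $\lambda_k(t)$ be the eigenvalues of $L+V+\sum_yt_y\delta_y$, and let $N_I(t)$ count those in an interval $I\subset(-\infty,4\Lambda]$. Following \cite{CGK}, we first show that
\begin{equation}\label{minami}
\PP_t(N_I\ge2)\le(4n|I|/s)^2.
\end{equation}

Each $\lambda_k(t)$ is Lipschitz and nondecreasing in each coordinate. At a point of differentiability, first order perturbation theory gives $\sum_y\partial_{t_y}\lambda_k=\sum_y\phi(y)^2$ for some normalized eigenfunction $\phi$ of $\lambda_k(t)$. By Lemma~\ref{net}, almost everywhere
\[
N_I\le4\sum_yS_y,\qquad\text{where }S_y=\sum_k\mathbf 1_I(\lambda_k)\,\partial_{t_y}\lambda_k.
\]
Changing $t_y$ is a rank-one perturbation, so the eigenvalues interlace. In particular, as $t_y$ varies, the ranges of the different $\lambda_k$ have disjoint interiors. Hence $\int_0^sS_y\dd t_y\le|I|$, and $\EE N_I\le4n|I|/s$. Let $t^y$ be obtained from $t$ by resampling $t_y$. Interlacing also gives $N_I(t)-1\le N_I(t^y)$. Therefore
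\[
\EE\bigl[N_I(N_I-1)\bigr]\le4\sum_y\EE\bigl[S_y(t)N_I(t^y)\bigr]\le(4n|I|/s)^2,
\]
which proves \eqref{minami}.

Now take $j=\lceil Q\log_2\Lambda\rceil$ and $W=\sum_yt_yw_{y,j}=v(a)$. By Lemma~\ref{approx},
\[
\Bigl\|W-\sum_yt_y\delta_y\Bigr\|_*\le n\Lambda^{-Q}\gamma,\qquad
\|a\|_{\ell^2}\le\gamma\exp(C\log\Lambda\log\log\Lambda)\le1/\Lambda.
\]
Suppose that $V+W\in\mathcal B_1$. Then $\|V\|_\infty\le M+1$. If $Q$ is large, Lemma~\ref{net} shows that two of the $\lambda_k(t)$ are within $3\gamma$ of each other. They are also within $C\Lambda ns$ of an eigenvalue of $L+V$ that is at most $3\Lambda$. So both lie in one of at most $C\Lambda^2ns/\gamma$ intervals of length $6\gamma$, and this family of intervals depends only on $V$. By \eqref{minami}, the conditional probability of this event is at most $C\Lambda^2n^3\gamma/s$. For large $Q$ this is at most $1/\Lambda$. We conclude by \eqref{shift}.
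\end{proof}

\subsection{Proof of Theorem~\ref{spectral}}

Let $Y$ be the set from Theorem~\ref{propagation}, and put $q=\#Y+1$. For $y\in Y$, define the polynomial
\[
w_y(\zeta)=w_{y,0}+\sum_{j=1}^{\Lambda}\zeta^j(w_{y,j}-w_{y,j-1}).
\]
Lemma~\ref{approx} gives three properties:
\begin{enumerate}
\item $\|w_y(\zeta)\|_*\le C$ for $|\zeta|\le2$;
\item $\|w_y(1)-\delta_y\|_*\le4^{-\Lambda}$;
\item for $0\le\zeta\le\gamma$, we have $w_y(\zeta)=v(a)$ with $a$ real and
\[
\|a\|_{\ell^2}\le2\sum_{j=0}^{\Lambda}\gamma^j(\Lambda+2)^{C(j+1)}\le\Lambda^{C'}.
\]
\end{enumerate}
For $(\tau,\zeta)\in\C^q$, set
\[
W(\tau,\zeta)=\gamma^4\sum_{y\in Y}\tau_y\,w_y(\zeta).
\]
This family does not depend on $V$.

Fix $V\notin\mathcal B_1$ with $\|V\|_\infty\le M$, and an eigenvalue $\lambda_k(V)\le2\Lambda$. Section~\ref{sec-prop} applies to this eigenvalue. By (1), the function
\[
F_k(\tau,\zeta)=b(\phi_{W(\tau,\zeta)})
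\]
is holomorphic near the closed polydisc of radius $2$ and bounded by $C\Lambda$ on it. Take $\zeta=1$ and $\tau_y=c_y/\gamma^4$, with $c_y$ from Theorem~\ref{propagation}. By (2) and \eqref{perturb},
\[
|F_k(\tau,1)|\ge\exp(-C\Lambda^\theta\log^2\Lambda)-C\Lambda4^{-\Lambda}\ge\exp(-C'\Lambda^\theta\log^2\Lambda).
\]
Let $(\tau,\zeta)$ now be uniform on $[0,\gamma]^q$. Apply Lemma~\ref{sublevel} with $\sigma=\gamma$ to each $F_k/(C\Lambda)$. Outside an event of probability at most $\Lambda^C\sqrt\gamma$, we obtain
\begin{equation}\label{Fk}
|F_k(\tau,\zeta)|\ge\varepsilon_\Lambda:=\exp(-C_0\Lambda^\theta\log^4\Lambda)\qquad\text{whenever }\lambda_k(V)\le2\Lambda,
\end{equation}
for a suitable constant $C_0$.

For these real parameters, (3) gives $W=v(a)$ with $\|a\|_{\ell^2}\le\gamma^4$, and hence $\|W\|_\infty<\gamma/2$. Every eigenvalue of $L+V+W$ that is at most $\Lambda$ is therefore the continuation $\lambda_W$ of some $\lambda_k(V)\le2\Lambda$. The projection $\Pi_W$ is orthogonal, so $\|\phi_W\|_{L^2}\le1$. Thus \eqref{Fk} implies $|b(\psi)|\ge\varepsilon_\Lambda$ for every normalized eigenfunction $\psi$ of $L+V+W$ with eigenvalue at most $\Lambda$.

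Let $\mathcal B_2$ be the set of potentials with $\|V\|_\infty\le M-1$ for which some normalized eigenfunction $\psi$ with eigenvalue at most $\Lambda$ satisfies $|b(\psi)|<\varepsilon_\Lambda$. Take $(\tau,\zeta)$ independent of the random potential $V$. If $V+W\in\mathcal B_2$, then $\|V\|_\infty\le M$. By \eqref{shift} and Proposition~\ref{gap},
\[
\PP(V\in\mathcal B_2)\le\PP(V\in\mathcal B_1)+\Lambda^C\sqrt\gamma+\gamma^4\le3/\Lambda.
\]
Apply the Borel--Cantelli lemma along the powers of two, for each integer $M$. Almost surely, for any integer $M\ge\|V\|_\infty+2$, we have $V\notin\mathcal B_1\cup\mathcal B_2$ for all large $\Lambda$. These events concern all eigenvalues up to $\Lambda$. Hence every eigenvalue is simple and every $b(\phi_k)$ is nonzero. For large $k$, choosing $\Lambda/2<\lambda_k\le\Lambda$ gives the two estimates. \qed

\subsection{Proof of Theorem~\ref{spectral-tree}}

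In this subsection $\E(u,u)=\int_\T|u'|^2$, so that
\begin{equation}\label{resistance}
|u(x)-u(y)|^2\le\dist(x,y)\,\E(u,u).
\end{equation}
We use the following known facts; see \cite{Ald,CH}. The tree $\T$ is compact and binary, and its diameter has moments of all orders. The measure $m$ has full support, has no atoms and is carried by the leaves.

We also use Aldous' decomposition. Let $y,w$ be independent samples from $m$. The branch point of $o,y,w$ splits $\T$ into subtrees $\T_1\ni o$, $\T_2\ni y$ and $\T_3\ni w$. Their masses $(m_1,m_2,m_3)$ have the Dirichlet$(\frac12,\frac12,\frac12)$ law. Divide the measure on $\T_i$ by $m_i$ and its distances by $\sqrt{m_i}$. The resulting trees, rooted at the branch point, are independent copies of $\T$, and they are independent of the masses. Given all this, $o,y,w$ are samples from the normalized measures of their subtrees.

From \eqref{resistance}, $\sum_{k\ge2}\phi_k(y)^2/\lambda_k\le\diam\T$. Hence
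\begin{equation}\label{local}
\sum_{\lambda_k\le\Lambda}\phi_k(y)^2\le1+\Lambda\diam\T,\qquad N(\Lambda)\le1+\Lambda\diam\T.
\end{equation}
In the same way, the eigenvalues $\nu$ of a subtree $\T'$ with a Dirichlet condition at one point satisfy
\begin{equation}\label{branch}
\sum\nu^{-1}\le m(\T')\diam\T'.
\end{equation}

For $y\ne o$, let $\nu_j^y$ be the eigenvalues of $\E$ on the functions that vanish on the arc $[o,y]$. Together they form the union of the Dirichlet spectra of the components of $\T\setminus[o,y]$. By min--max, their counting function is at most $N$.

\begin{lemma}\label{cofactor}
Let $\mathcal D(z)=-z\prod_{k\ge2}(1-z/\lambda_k)$. Then
\begin{equation}\label{tree-identity}
\mathcal D(z)\sum_k\frac{\phi_k(o)\phi_k(y)}{\lambda_k-z}=\prod_j\Bigl(1-\frac{z}{\nu_j^y}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Give the form domain the inner product $\E(u,w)+u(o)w(o)$. Let $g_x$, $Q$ and $K_m$ represent $\delta_x$, $\E$ and $\int uw\dd m$. Then $Q$ is the orthogonal projection onto the complement of the unit vector $1$. The function $\det(Q-zK_m)$ is a multiple of $\prod_k(\lambda_k-z)/(\lambda_k+1)$, and it equals $-z+O(z^2)$. So it is $\mathcal D(z)$. For $z<0$, the sum in \eqref{tree-identity} is $\langle(Q-zK_m)^{-1}g_y,g_o\rangle$. The right-hand side is the determinant of the compression of $I-zK_m$ to the functions vanishing on $[o,y]$.

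The map $x\mapsto\langle\cdot,g_x\rangle g_x$ is continuous in trace norm. Hence, for $z<0$, these three expressions are continuous under weak convergence of the probability measure $m$. It suffices to treat finitely supported measures.

For such a measure, the problem reduces to a matrix $A-zB$ on a finite tree containing $o$ and $y$. Here $A$ is the weighted graph Laplacian and $B$ is diagonal. There is only one path from $o$ to $y$. So the $(o,y)$ cofactor of $A-zB$ is a constant multiple of the determinant obtained by deleting the vertices of that path. This gives \eqref{tree-identity} up to a constant factor, and both sides tend to $1$ as $z\to0$. The identity extends to all $z$ by analyticity.
\end{proof}

\begin{lemma}\label{avoid}
Almost surely, for all large $\Lambda$ and every $k$ with $\Lambda^{-1}\le\lambda_k\le\Lambda$, there is $y\ne o$ such that $|\lambda_k-\nu_j^y|>\Lambda^{-22}$ for all $j$.
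\end{lemma}

\begin{proof}
Put $\varepsilon=\Lambda^{-22}$. Let $\Sigma(y,w)$ be the Dirichlet spectrum of the component of $\T\setminus[o,y]$ that contains $w$, and set
\[
Z_\Lambda=\iint\sum_{\Lambda^{-1}\le\lambda_k\le\Lambda}\phi_k(y)^2\,
\mathbf 1\{\dist(\lambda_k,\Sigma(y,w))\le\varepsilon\}\dd m(y)\dd m(w).
\]
By \eqref{branch}, a component with an eigenvalue at most $2\Lambda$ has mass at least $(2\Lambda\diam\T)^{-1}$. If the conclusion fails for some $k$, then $Z_\Lambda\ge(2\Lambda\diam\T)^{-1}$. It therefore suffices to prove
\begin{equation}\label{EZ}
\EE Z_\Lambda\le C\Lambda^{-3},
\end{equation}
because then $\Lambda^2Z_\Lambda\to0$ almost surely along the powers of two.

Use Aldous' decomposition. Condition on the three normalized trees and on $m_1/(m_1+m_3)$. Let $R$ be one plus the sum of the diameters of the normalized trees. The remaining variable $t=m_2$ has density $1/(2\sqrt t)$ on $(0,1)$. Averaging over $y\in\T_2$ replaces $\phi_k(y)^2$ by $f_k/t$, where $f_k=\int_{\T_2}\phi_k^2\dd m$. Put $\delta=\Lambda^{-8}$. By \eqref{local}, the values $t\notin[\delta,1-\delta]$ contribute at most $C\sqrt\delta\,\Lambda R=C\Lambda^{-3}R$.

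For the other values of $t$, divide all masses by $1-t$ and all distances by $\sqrt{1-t}$. The rescaled $\T_1$ and $\T_3$ do not depend on $t$. The rescaled $\T_2$ has mass $s=t/(1-t)$, and its distances are proportional to $\sqrt s$. The eigenvalues become $\widehat\lambda_k(s)=(1-t)^{3/2}\lambda_k$. The Rayleigh quotient has the form
\[
\frac{E_{13}(u)+s^{-1/2}E_2(u)}{M_{13}(u)+sM_2(u)},
\]
with four nonnegative forms that do not depend on $s$. Thus $\widehat\lambda_k$ is nonincreasing and locally Lipschitz. For almost every $s$, analytic perturbation theory provides an eigenbasis for which
\begin{equation}\label{HF}
-s\,\widehat\lambda_k'(s)\ge\widehat\lambda_k(s)f_k.
\end{equation}
We may use this basis, since $Z_\Lambda$ does not depend on the choice.

Let $J$ be the $\varepsilon$-neighbourhood of the part in $[0,2\Lambda]$ of the Dirichlet spectrum of the rescaled $\T_3$. It does not depend on $s$, and $|J|\le4\varepsilon\Lambda R$ by \eqref{branch}. Every contributing index satisfies
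\[
k\le\Lambda R,\qquad\widehat\lambda_k\in J,\qquad\widehat\lambda_k\ge\delta^{3/2}/\Lambda.
\]
Since $\dd t\le t\dd s/s$, \eqref{HF} and monotonicity bound the contribution of one index by
\[
\delta^{-1/2}\cdot\Lambda\delta^{-3/2}\int\mathbf 1_J(\widehat\lambda_k)\,|\widehat\lambda_k'|\dd s\le\Lambda\delta^{-2}|J|.
\]
The total is at most $4\varepsilon\delta^{-2}\Lambda^3R^2=4\Lambda^{-3}R^2$. Since $\EE R^2<\infty$, this proves \eqref{EZ}.
\end{proof}

We can now finish the proof. The eigenvalue $\lambda_1=0$ is simple, with $\phi_1=1$. For $k\ge2$, take a large $\Lambda$ with $\Lambda^{-1}\le\lambda_k\le\Lambda$, and take $y$ from Lemma~\ref{avoid}. By \eqref{product}, the right-hand side of \eqref{tree-identity} at $z=\lambda_k$ has modulus at least $\exp(-C\Lambda^{2/3}\log\Lambda)$, with $C=C(\T)$. The sum in \eqref{tree-identity} has at most a simple pole there. So $\lambda_k$ is a simple zero of $\mathcal D$, and
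\[
|\mathcal D'(\lambda_k)\,\phi_k(o)\,\phi_k(y)|\ge\exp(-C\Lambda^{2/3}\log\Lambda).
\]
In particular $\phi_k(o)\ne0$. Finally, $|\mathcal D'(\lambda_k)|=\prod_{j\ge2,\,j\ne k}|1-\lambda_k/\lambda_j|$, and $|\phi_k(y)|\le C\Lambda^{1/2}$ by \eqref{local}. For large $k$ we choose $\Lambda/2<\lambda_k\le\Lambda$, and the theorem follows. \qed

\appendix

\section{Proof of Proposition~\ref{moment}}\label{app-moment}

We may assume that $T\le1$. The entire functions $E_k(z)=\prod_{j\ne k}(1-z/\lambda_j)$ satisfy $|E_k(z)|\le C\exp(C_1|z|^\beta)$, uniformly in $k$. Fix $A$ with $(A/2e)^\beta\ge C_1+1$. Choose an integer $J\le CT^{-\kappa}$ such that the numbers $a_j=A(j+J)^{-1/\beta}$, $j\ge1$, have sum at most $T/2$.

Let $\chi$ be the Laplace transform of the convolution of the uniform probability measures on the intervals $[0,a_j]$. Then $\chi(\lambda)\ge e^{-\lambda T/2}$ for $\lambda\ge0$. For real $\eta$,
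\[
|\chi(i\eta)|\le\prod_j\min\Bigl(1,\frac{2}{a_j|\eta|}\Bigr)\le\exp\bigl(J+1-(A|\eta|/2e)^\beta\bigr).
\]
Since $E_k$ has exponential type zero, the Paley--Wiener theorem gives a real function $q_k$, supported in $[0,T/2]$, whose Laplace transform is $E_k\chi/(E_k(\lambda_k)\chi(\lambda_k))$. It satisfies
\[
\int_0^Tq_k(t)e^{-\lambda_jt}\dd t=\delta_{jk},\qquad
\|q_k\|_{L^2}\le\frac{Ce^{J+\lambda_kT/2}}{|E_k(\lambda_k)|}.
\]
Define the control by
\[
h(T-t)=-\sum_ke^{-\lambda_kT}\,\frac{(u_0,\phi_k)_{L^2}}{b(\phi_k)}\,q_k(t).
\]
By \eqref{FRcondition} and Young's inequality,
\[
\|h\|_{L^2}\le Ce^J\|u_0\|_{L^2}\sum_ke^{C\lambda_k^\beta-\lambda_kT/2}\le C\exp(CT^{-\kappa})\|u_0\|_{L^2}.
\]
Duhamel's formula
\begin{equation}\label{duhamel}
(u(T),\phi_k)_{L^2}=e^{-\lambda_kT}(u_0,\phi_k)_{L^2}+b(\phi_k)\int_0^Th(T-t)e^{-\lambda_kt}\dd t
\end{equation}
then gives $u(T)=0$. \qed

\section{Proof of Proposition~\ref{sharp}}\label{app-sharp}

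Suppose that \eqref{heat} is null-controllable in time $T$. By \eqref{duhamel}, $b$ vanishes on no eigenfunction, so all eigenvalues are simple. Let $h$ steer $\phi_1$ to zero, and put $H(z)=\int_0^Th(T-t)e^{-zt}\dd t$. Then $H(\lambda_k)=0$ for $k\ge2$, while $H(\lambda_1)=-e^{-\lambda_1T}/b(\phi_1)\ne0$.

The function $H$ is bounded in the right half-plane, so its zeros satisfy the Blaschke condition. Since $|\lambda_k-\mu_k|\le\|V\|_\infty$, this gives $\sum1/\mu_k<\infty$ and proves (1).

For (2), let $T\le1$ and apply Jensen's formula on the disc with centre $\lambda_1$ and large radius $R$. The concentric disc of radius $R/2$ contains at least $cR^\theta$ zeros. Hence
\[
\log\|h\|_{L^2}\ge cR^\theta-TR-C,
\]
with constants depending on $V$ and $b$. Taking $R=(c/2T)^{1/(1-\theta)}$ gives the claim. \qed

\end{document}
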